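\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,natbib}
\newcommand{\sB}{s_{\rm B}}
\newcommand{\sG}{s_{\rm G}}
\newcommand{\smax}{(s_{\rm B})_{\rm Max}}
\newcommand{\curm}{{\sf m}}
\newcommand{\Ex}{{\sf E}}
\newcommand{\prb}{{\sf Prob}}
\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle_x}
\newcommand{\done}{\hfill$\square$}
\title{Boltzmann, Gibbs and Thermodynamic-Like Behaviour on Every Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lavis's reconciliation of the Boltzmann and Gibbs entropies requires
thermodynamic-like behaviour to be typical. It is shown that, for a large class of
deterministic, invertible, interacting lattice systems, it occurs on every trajectory.
The microsystems stream in one direction through fixed, randomly chosen scatterers,
and no ergodicity is assumed. For all but a very improbable set of arrangements of
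the scatterers, the time-averaged Boltzmann entropy per microsystem approaches the
Gibbs value as the system grows, uniformly in the initial microstate. The averaging
time needed for a given accuracy does not grow with the system. For the Kac ring we
find a necessary and sufficient condition on the spin flippers for all cycles to be
thermodynamic-like, and the exact orders of Lavis's two parameters on the worst cycles.
\end{abstract}

\section{Introduction}\label{intro}
The Gibbs entropy belongs to a probability distribution on phase space. The Boltzmann
entropy belongs to a single phase point, and it rises and falls as that point moves.
\citet{lavis05,lavis08} proposed to reconcile them by identifying the thermodynamic
entropy with the time average of the second and treating the first as an approximation
to that average. This works on trajectories which are {\em thermodynamic-like}, meaning
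that the Boltzmann entropy is nearly always close to its maximum. \citet{lavis08} showed
that ergodicity, with suitable macrostates, is sufficient, and he examined particular
cycles of the non-ergodic Kac ring numerically. He ended by asking for general conditions
under which most members of an ergodic decomposition are thermodynamic-like.

Later answers all allow for exceptional initial states. \citet{fw11} weakened ergodicity
to epsilon-ergodicity, and an exceptional set is built into the definition of equilibrium
of \citet{wf15}. \citet{reichert} showed that, if one macroscopic region fills almost all
of phase space, invariance of the measure already makes most trajectories spend most of
their time there. For the Kac ring, relaxation is known when the initial state is chosen
independently of the flippers \citep{kac,dbp,hiura}, and when the spins and flippers are
jointly algorithmically random \citep{hs19}. For interacting classical systems,
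\citet{kapustin} proves thermalization of a large class of regular initial distributions
in algebraic models, and \citet{oi} propose an ansatz for thermalization along periodic
orbits, which they test numerically on sampled orbits. Results for {\em every} initial
state are known in quantum mechanics. \citet{tasaki24} proves one for free fermions and
contrasts it with the classical situation, where a random initial state is usually needed.
\citet{tasaki26} proves one for the Ising model with a non-local random quantum
perturbation.

Our aim is to remove the exceptional set for classical systems with local interactions.
We address three questions: (a) Which dynamical conditions, short of ergodicity, make
every trajectory thermodynamic-like? (b) How often can such a trajectory have low entropy?
(c) How bad is the worst cycle of the Kac ring? Theorem A, in Sect.\ \ref{oneway}, gives
a sufficient condition in answer to (a) and a bound in answer to (b). It covers initial
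states which are tailored to the scatterers, including those used in the reversibility
objection. To our knowledge no such result has been available for a class of interacting,
non-ergodic classical systems, or even for the Kac ring. Theorem B, in Sect.\ \ref{kacsec},
answers (c). We first fix the notation.

\paragraph{At the microscopic level} there are $N$ microsystems, a phase space $\Gamma_N$
with a finite measure $\curm$, and an invertible map $\phi$ which preserves $\curm$. The time
average along the trajectory through $x$ is written $\av{\cdot}$. Except in
Sect.\ \ref{typ}, $\Gamma_N$ is finite and $\curm$ is the counting measure, so the members
of the ergodic decomposition are the cycles of $\phi$.\footnote{Reflecting each cycle gives
an involution which conjugates $\phi$ to $\phi^{-1}$. We assume nothing about the action
of this involution on macrostates.}

\paragraph{At the macroscopic level} $\Gamma_N$ is divided into macrostates which are
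invariant under permutations of the microsystems. If $\mu_x$ is the macrostate containing
$x$, the dimensionless Boltzmann entropy per microsystem is $\sB(x)=N^{-1}\ln\curm(\mu_x)$,
with largest value $\smax$. In Lavis's definition TL2 a trajectory is thermodynamic-like to
the extent that
\begin{equation}
\triangle_x=\smax-\av{\sB},\qquad \Psi_x=\av{(\sB-\av{\sB})^2}^{1/2}
\end{equation}
are both small.

\paragraph{At the statistical level} the microcanonical Gibbs entropy per microsystem is
$\sG=N^{-1}\ln\curm(\Gamma_N)$. We call $D(x)=\sG-\sB(x)\ge0$ the {\em deficit} of $x$.
Since $\smax\le\sG$,
\begin{equation}
\triangle_x\le\av{D},\qquad \Psi_x^2\le\av{D^2}.\label{basic}
\end{equation}

\section{The Boltzmann Entropy Along a Trajectory}
\subsection{How Much Does Typicality Tell Us?}\label{typ}
The argument of \citet{reichert} can be put in terms of $\triangle_x$ and $\Psi_x$. Let
$\tau=\curm/\curm(\Gamma_N)$ and suppose that there are ${\cal M}$ macrostates, all of
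positive measure. Then $e^{ND(x)}=1/\tau(\mu_x)$ has $\tau$-integral ${\cal M}$. Since
$e^{\sqrt z}$ is convex for $z\ge1$, Jensen's inequality gives
\[
\exp\big(N\av{D^2}^{1/2}\big)\le\exp\big(\av{(1+ND)^2}^{1/2}\big)\le\av{e^{1+ND}}.
\]
By Birkhoff's theorem the right side has integral $e{\cal M}$. Markov's inequality and
(\ref{basic}) then give, for $w>0$,
\begin{equation}
\tau\Big\{x:\ \max(\triangle_x,\Psi_x)\ge\frac{1+\ln{\cal M}+w}{N}\Big\}\le e^{-w}.
\label{typical}
\end{equation}
So, if `most' refers to $\tau$, the condition $\ln{\cal M}=o(N)$ answers Lavis's question
for any dynamics. But (\ref{typical}) holds even when $\phi$ is the identity and nothing
relaxes. The exceptional set may contain every state of low entropy, and these are the
states in which experiments on irreversibility begin. We therefore ask for more.
\begin{quote}
Definition (UTL): \textsl{A sequence of finite systems is \textbf{uniformly
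thermodynamic-like} if $\max_x\triangle_x$ and $\max_x\Psi_x$ tend to zero.}
\end{quote}
Equivalently, thermodynamic-like behaviour is to be typical whatever probabilities are
assigned to the members of the ergodic decomposition.

\subsection{One-Way Rings Have No Exceptional Trajectories}\label{oneway}
Take $L$ cells around a circle, each with $W$ sites, so that $N=LW$. Each site holds a
microsystem with one of $q\ge2$ colours, and $\sG=\ln q$. Let $\nu(x)$ be the row vector of
the proportions of the colours in $x$, let $u=(1/q,\ldots,1/q)$, and let $|\cdot|$ be the
Euclidean norm. The level sets of $\nu$ form the finest permutation-invariant division into
macrostates. Theorem A holds for this division and for every coarser one.
\begin{quote}
Definition (OW): \textsl{A \textbf{one-way ring} of range $R$ has dynamics
$\phi=\Pi\circ U$, where:}
\begin{enumerate}[(i)]
\item \textsl{$U$ is a non-random bijection of $\Gamma_N$. The content of cell $j$ in $Ux$
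is a function, which may vary with $j$, of the contents of cells $j-R,\ldots,j-1$ in $x$.}
\item \textsl{$\Pi$ applies a permutation $\pi_z$ of the colours at each site $z$. These
scatterers are drawn once, independently and with a common distribution, and then stay
fixed. The matrix $P_{ab}=\prb(\pi_z a=b)$ is irreducible and aperiodic.}
\item \textsl{$\nu(Ux)P=\nu(x)P$ for all $x$.}
\end{enumerate}
\textsl{The ring is \textbf{conservative} if $\nu(Ux)=\nu(x)$ for all $x$ and the content
of cell $j$ in $U^{-1}x$ is a function of cells $j+1,\ldots,j+R$ in $x$.}
\end{quote}
The Kac ring is the conservative case in which $q=2$, $W=R=1$, $U$ is a rotation, and each
site carries a spin flipper with probability $p\in(0,1)$.

For an interacting example take any bijection which conserves the numbers of the colours
and which, like its inverse, couples only cells at most $R_0$ apart. Follow it by a
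rotation through $R_0+1$ cells. The result is conservative with $R=2R_0+1$. It describes a
lattice gas streaming past impurities faster than signals travel in the gas. The
interaction could be any fixed number of layers of the non-linear gates of \citet{ft},
which exchange two neighbouring spins when a third is up. The cells could be the
cross-sections of a lattice of any dimension. These systems need not be ergodic: with
$q=2$ and an even number of flippers, the product of the spins is a constant of the motion.
Finally, if all entries of $P$ equal $1/q$, then (iii) is automatic and $U$ need conserve
nothing.

The matrix $P$ is doubly stochastic. Let $\|\cdot\|$ be the operator norm on row vectors
whose entries sum to zero. By (ii), $\|P^l\|$ decays geometrically. Define
\begin{equation}
\kappa=\sum_{l\ge0}\|P^l\|,\qquad C=9Rq\kappa^2\ln q,\qquad
K=\Big\lfloor\log_2\frac{L}{2R}\Big\rfloor .
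\end{equation}
The constant $C$ does not depend on $L$, on $W$ or on the details of the interaction. We
call the set of integers $O_i=\{n:2^i\le n<2^{i+1}\}$ the $i$th {\em octave}.
\begin{quote}
Theorem (A): \textsl{There is a number $N_0(q)$ such that, for any one-way ring with
$N\ge N_0(q)$ and $L\ge4R$, the following hold simultaneously \textbf{for all}
$x\in\Gamma_N$, except on a set of arrangements of the scatterers with probability at most
$2\exp[-N/(5\ln N)]$.}
\begin{enumerate}[(a)]
\item \textsl{The largest deficits in successive octaves have a bounded sum:}
\begin{equation}
\sum_{i=0}^{K-1}\ \max_{n\in O_i}D(\phi^nx)\le C.\label{main}
\end{equation}
\item \textsl{For any $\delta>0$, among any $T\le2^K$ consecutive instants at most
$(2+3\ln T)^{C/\delta}$ have $D\ge\delta$. For a conservative ring at most $16^{C/\delta}$
do so.}
\item \textsl{For $1\le k\le K$, the average of $D$ over any $T\ge2^k$ consecutive instants
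is at most $3C/(2k)$. Over the whole trajectory}
\begin{equation}
\triangle_x\le\sG-\av{\sB}\le\frac CK,\qquad \Psi_x\le\frac{3C}{K}.\label{main2}
\end{equation}
\end{enumerate}
\end{quote}
The exceptional probabilities are summable in $N$. So, for fixed $R$ and $P$, a sequence of
one-way rings of increasing size with $L\to\infty$ is almost surely uniformly
thermodynamic-like.\footnote{Lavis fixes the number $m$ of flippers. With $p=m/N$ this is
the most probable number, so it has probability at least $1/(N+1)$. Conditioning on it
multiplies the exceptional probability by at most $N+1$.}

\subsection{Molecular Chaos Can Fail Only Rarely}\label{chaos}
The hypothesis of molecular chaos would give the Boltzmann equation $\nu\to\nu P$. Its
error at the $n$th step is
\begin{equation}
\eta_n(x)=\nu(\phi^nx)-\nu(\phi^{n-1}x)P.\label{eta}
\end{equation}
There is no $n$ for which this is small for all $x$, because $\phi$ is invertible and $x$
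can be chosen to make $\phi^nx$ any state we please. To arrange such a violation, however,
$x$ must contain information about scatterers lying a distance of order $n$ downstream. We
shall show that violations in different octaves draw on separate information, while $x$
holds only $\ln q$ per site. This use of a finite supply of entropy across scales is in the
spirit of the entropy decrement argument of \citet{tao} and of the accounting of
information on a binary tree by \citet{pd}. The proof uses no result from either.

Let $a_z$ be the colour at site $z$ in $U\phi^{n-1}x$ and let $e_a$ be the unit row vector
for colour $a$. By OW(iii),
\begin{equation}
\eta_n(x)=\frac1N\sum_zX_z(n,x),\qquad X_z(n,x)=e_{\pi_za_z}-e_{a_z}P.\label{sum}
\end{equation}
Put $M=(N+1)^q$, which bounds the number of values of $\nu$. For $1\le n<2^K$ we have three
facts.
\begin{enumerate}[(F1)]
\item If $z$ is in cell $j$, then $X_z(n,x)$ depends only on $x$ in cells
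$j-Rn,\ldots,j-n$, on the scatterers in cells $j-Rn,\ldots,j-1$, and on $\pi_z$.
\item For any fixed vector $v$, the expectation of $\exp[v\cdot X_z(n,x)-|v|^2/4]$ over
$\pi_z$ alone is at most one.
\item The values of $\eta_n(x)$ lie in a non-random set $S$ of at most $M^2$ vectors.
\end{enumerate}
Fact (F1) follows from OW(i) by induction on $n$. Since $Rn<L/2$ the cells concerned do not
wrap around the ring, and $a_z$ does not depend on $\pi_z$. So $v\cdot X_z$ has mean zero
over $\pi_z$ and lies in an interval of length at most $\sqrt2|v|$. A centred variable $Y$
in an interval of length $b$ satisfies $\Ex e^Y\le e^{b^2/8}$ \citep{hoeffding}, and this
gives (F2). Fact (F3) is clear from (\ref{eta}).
\begin{quote}
Lemma (1): \textsl{Let $\eta_n=N^{-1}\sum_zX_z$ for any family $X_z(n,x)$ satisfying
(F1)--(F3). If $L\ge4R$ and $N$ is large enough in terms of $q$, then with probability at
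least $1-\exp[-N/(5\ln N)]$,}
\begin{equation}
\sum_{i=0}^{K-1}\ \max_{n\in O_i}|\eta_n(x)|^2\le8R\ln q
\qquad\mbox{\textsl{for all }}x\in\Gamma_N.\label{budget}
\end{equation}
\end{quote}
{\em Proof.} Put $\ell_i=2^{i+1}R$, so that $L/2<\ell_K\le L$. Fix an arc $J$ of $\ell_K$
consecutive cells. For each $i<K$ fix a time $n_i\in O_i$ and a vector $v_i\in2S$.

{\em Step 1: weights.} Halve $J$ repeatedly until the pieces have $\ell_0$ cells. A piece
$B$ with $\ell_{i+1}$ cells will be called a block of level $i$, where $0\le i<K$. Let
$B^-$ be its upstream half (the lower cell numbers) and $B^+$ its downstream half. Let
$V_B$ be the set of sites in the first $n_i$ cells of $B^+$, and put
\[
w_B(x)=\exp\sum_{z\in V_B}\Big[v_i\cdot X_z(n_i,x)-\tfrac14|v_i|^2\Big].
\]
If $B^+$ begins at cell $c$ and $c\le j<c+n_i$, then $j-n_i<c$ and $j-Rn_i>c-\ell_i$. By
(F1), therefore, $w_B$ {\em depends on $x$ only in $B^-$ and on the scatterers only in $B$}.
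Integrate over the scatterers in $V_B$ one at a time, beginning with the cell furthest
downstream. At each stage only one remaining factor contains the scatterer being
integrated, so (F2) gives, for each $x$,
\begin{equation}
\Ex\big[w_B(x)\,\big|\,\mbox{scatterers in }B^-\big]\le1.\label{mean}
\end{equation}

{\em Step 2: summing over all microstates.} For a piece $B$ let $G_B(x)$ be the product of
$w_{B'}(x)$ over all blocks $B'\subseteq B$. Let $Z_B$ be the sum of $G_B$ over all
colourings of $B$. For the smallest pieces $G_B=1$ and $Z_B=q^{W\ell_0}$. For a block
$G_B=G_{B^-}G_{B^+}w_B$, and only $G_{B^+}$ depends on the colouring of $B^+$. Hence
\begin{equation}
Z_B=Z_{B^-}Z_{B^+}\zeta_B,\qquad
\zeta_B=\sum_{x\ {\rm on}\ B^-}\frac{G_{B^-}(x)}{Z_{B^-}}\,w_B(x).
\end{equation}
The coefficients $G_{B^-}(x)/Z_{B^-}$ are positive, sum to one and depend only on the
scatterers in $B^-$. So $\Ex\zeta_B\le1$ by (\ref{mean}). Iterating,
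\[
Z_J=q^{W\ell_K}\prod_{i=0}^{K-1}\ \prod_{B\ {\rm of\ level}\ i}\zeta_B .
\]
Blocks of the same level are disjoint, so their factors $\zeta_B$ are independent, and each
of the $K$ inner products has mean at most one. By Markov's inequality the probability that
some inner product exceeds $q^{W\ell_K/K}$ is at most $Kq^{-W\ell_K/K}$. Outside that event
\begin{equation}
\ln G_J(x)\le\ln Z_J\le2W\ell_K\ln q\qquad\mbox{for all }x.\label{allx}
\end{equation}

{\em Step 3: all choices at once.} There are at most $N(NM^2)^K$ choices of $J$, the $n_i$
and the $v_i$. Also $K\le\log_2N$ and $W\ell_K>N/2$. Thus (\ref{allx}) holds for all of
these choices, except with probability at most
\[
KN(NM^2)^K\exp\Big[-\frac{(\ln2)^2N}{2\ln N}\Big].
\]
The logarithm of the prefactor is $O(q\ln^2N)$ and $(\ln2)^2/2>1/5$. For large $N$ the
probability is therefore as claimed.

{\em Step 4: averaging over the arc.} Average (\ref{allx}) over the $L$ positions of $J$.
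A given site lies in one of the sets $V_B$ of level $i$ for exactly $n_i\ell_K/\ell_{i+1}$
positions. After division by $W\ell_K$ we obtain
\[
\sum_{i=0}^{K-1}\frac{n_i}{\ell_{i+1}}
\Big[v_i\cdot\eta_{n_i}(x)-\tfrac14|v_i|^2\Big]\le2\ln q,
\]
for all $x$ and all choices of the $n_i$ and $v_i$. Given $x$, let $n_i$ maximize
$|\eta_n(x)|$ over $O_i$ and take $v_i=2\eta_{n_i}(x)$. The bracket becomes
$|\eta_{n_i}(x)|^2$, and $n_i/\ell_{i+1}\ge1/(4R)$. This proves (\ref{budget}).\done

\subsection{From Molecular Chaos to the Entropy Profile}\label{profile}
Because (\ref{budget}) holds for all $x$, the clock may be restarted at any instant. We use
this in each part of the proof of Theorem A.

\medskip\noindent{\em Proof of (a).} By (\ref{eta}) and $uP=u$,
\[
\nu(\phi^nx)-u=[\nu(\phi^{n-1}x)-u]P+\eta_n(x).
\]
Both terms on the right have entries summing to zero. Since $\phi$ is invertible and
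$\|P^l\|\to0$, we can iterate into the past to get
\[
\nu(\phi^nx)-u=\sum_{l\ge0}\eta_n(\phi^{-l}x)P^l .
\]
The expression $(\sum_{i<K}\max_{n\in O_i}|f_n|^2)^{1/2}$ is a norm on sequences
$(f_n)_{1\le n<2^K}$. The triangle inequality and Lemma 1, applied to each $\phi^{-l}x$, give
\begin{equation}
\sum_{i=0}^{K-1}\ \max_{n\in O_i}|\nu(\phi^nx)-u|^2\le8R\kappa^2\ln q.\label{nubound}
\end{equation}
The number of colourings with proportions $\nu$ is at least
$M^{-1}\exp(-N\sum_a\nu_a\ln\nu_a)$ \citep[Theorem 11.1.3]{ct}, and $\mu_x$ contains all
those with proportions $\nu(x)$. Using $\ln z\le z-1$,
\[
D(x)\le\sum_a\nu_a(x)\ln[q\nu_a(x)]+\frac{\ln M}N\le q|\nu(x)-u|^2+\frac{\ln M}N .
\]
For large $N$ we have $K\ln M\le N$. Since $Rq\kappa^2\ln q>1$, (\ref{main}) now follows
from (\ref{nubound}).\done

\medskip
Part (a) limits the number of octaves in which the entropy is low. The next lemma converts
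this into a limit on the number of instants.
\begin{quote}
Lemma (2): \textsl{Let $g,h\ge0$ be integers and let $E$ be a set of integers with diameter
less than $(3/2)^h$.}
\begin{enumerate}[(i)]
\item \textsl{If, for each $s\in E$, the differences $t-s$ with $t\in E$, $t>s$, meet at
most $g$ octaves, then $|E|\le\sum_{l\le g}\binom hl$.}
\item \textsl{If, for each $s\in E$, the distances $|t-s|$ with $t\in E$, $t\ne s$, meet at
most $g$ octaves, then $|E|\le4^g$.}
\end{enumerate}
\end{quote}
{\em Proof.} If $g=0$ or $h=0$ then $|E|\le1$ and both claims hold. Otherwise we may suppose
that $E$ has diameter $d>0$. A distance which is at least twice another lies in a higher
octave.

For (i), let $E'$ consist of the points within $d/3$ of $\min E$. Their distances from
$\max E$ are at least $2d/3$, and so lie in octaves not reached within $E'$. Thus $E'$
satisfies the hypothesis with $(g-1,h-1)$, and $E\setminus E'$ satisfies it with $(g,h-1)$.
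Induction on $h$ and Pascal's rule give the claim.

For (ii), cut $[\min E,\max E]$ into quarters. The points of $E$ in one quarter are within
$d/4$ of each other, and at least $d/2$ from one of the two end points. They therefore
satisfy the hypothesis with $g-1$, and induction on $g$ gives the claim.\done

\medskip\noindent{\em Proof of (b).} Let $E$ be the set of instants in the given interval
with $D\ge\delta$. By (a), applied to $\phi^sx$ for each $s\in E$, Lemma 2(i) applies with
$g=\lfloor C/\delta\rfloor$ and $h=\lceil\ln T/\ln(3/2)\rceil$. Hence
$|E|\le(h+1)^g\le(2+3\ln T)^{C/\delta}$.

If the ring is conservative, $\psi=\Pi^{-1}U^{-1}$ is a one-way ring running in the opposite
direction. Its matrix is the transpose of $P$, which has the same $\kappa$. Since
$\psi^nU=U\phi^{-n}$ and $U$ preserves $\nu$, we have $D(\phi^{-n}x)=D(\psi^nUx)$. So
(\ref{main}) also holds with $\phi^{-n}$ in place of $\phi^n$, outside a second exceptional
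set. This accounts for the factor two in the theorem. Lemma 2(ii) now applies with
$g=\lfloor2C/\delta\rfloor$, giving $|E|\le16^{C/\delta}$.\done

\medskip\noindent{\em Proof of (c).} By (a), for $k\le K$ and every integer $s$,
\begin{equation}
\sum_{i=0}^{k-1}D(\phi^{s+2^i}x)\le C.\label{dyadic}
\end{equation}
Sum this over $-2^{k-1}\le s<T$. There are at most $3T/2$ values of $s$, and each instant in
$[0,T)$ is counted $k$ times. This gives the bound $3C/(2k)$. Averaging (\ref{dyadic}) over a
whole cycle, with $k=K$, gives $\av D\le C/K$.

For $\Psi_x$, take $T=2^K$ and $\delta=5C/K$ in the first part of the proof of (b). Then
$g\le K/5$ and $h\le1.71K+1$, so
\[
|E|\le\sum_{l\le g}\binom hl\le5^g\Big(\frac65\Big)^h\le\frac65\,2^{11K/12}.
\]
The proportion of time with $D\ge\delta$ is thus at most $\frac65\,2^{-K/12}\le200/K^2$.
Since $D\le\ln q\le C/18$,
\[
\av{D^2}\le\delta\av D+\frac{200(\ln q)^2}{K^2}\le\frac{6C^2}{K^2}.
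\]
With (\ref{basic}) this proves (\ref{main2}).\done

\subsection{Are the Conditions Needed?}\label{needed}
Neither the one-way character of $U$ nor OW(iii) can be dropped. Take spins $\pm1$ and
flippers of density $p\in(0,1)$, and put $r=1-2p$.

First let $W=1$, let $L$ be even, and let $U$ exchange the spins at sites $2j$ and $2j+1$.
This map is local and conserves the numbers of up and down spins, but it carries
information in both directions. For any flippers $\phi^4$ is the identity. The state with
all spins up recurs every four steps, and on its trajectory $\av D\ge\frac14\ln2$.

Next let $W=2$, with spins $(b_j,c_j)$ in cell $j$, and let $U$ replace them by
$(b_{j-2}c_{j-1},\,b_{j-1})$. This is a bijection satisfying OW(i) with $R=2$. Let the
scatterers in cell $j$ multiply the two spins by the signs $\beta_j$ and $\gamma_j$.
Substitution shows that
\[
b_j=\beta_j\gamma_{j-1},\qquad c_j=\gamma_j\beta_{j-1}\gamma_{j-2}
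\]
is a fixed point of $\phi$. By the law of large numbers its magnetization per spin tends to
$(r^2+r^3)/2$. Its deficit therefore stays away from zero unless $p=1/2$, which is the case
in which OW(iii) is automatic.

The independent scatterers also cannot be replaced by periodic ones, as we shall now see
for the Kac ring.

\subsection{How Bad Is the Worst Cycle of the Kac Ring?}\label{kacsec}
Let $N$ be even, let the macrostates be fixed by the magnetization, and write the dynamics
as $(\phi x)_j=\xi_jx_{j-1}$. Here $\xi_j=-1$ at a flipper and $\xi_j=1$ elsewhere. Extend
$x$ and $\xi$ periodically and define signs $\epsilon_j$ by $\epsilon_0=1$ and
$\epsilon_j=\xi_j\epsilon_{j-1}$. Then $\epsilon_{j+N}=\chi\epsilon_j$, where $\chi=(-1)^m$
and $m$ is the number of flippers.

Let $\Theta$ consist of the $N$ angles in $[0,2\pi)$ with $e^{\ii N\theta}=\chi$. Any
sequence with $f_{j+N}=\chi f_j$ has the expansion
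\[
f_j=\sum_{\theta\in\Theta}\hat f(\theta)e^{\ii j\theta},\qquad
\hat f(\theta)=\frac1N\sum_{j=1}^Nf_je^{-\ii j\theta}.
\]
For a sequence of signs $\sum_\Theta|\hat f|^2=1$. The worst cycle is governed by
\begin{equation}
\Lambda=\max_{\theta\in\Theta}|\hat\epsilon(\theta)|^2\ \ge\ 1/N.
\end{equation}
\begin{quote}
Theorem (B):
\begin{enumerate}[(a)]
\item \textsl{For every arrangement of the flippers,}
\begin{equation}
\tfrac14\Lambda\le\max_x\triangle_x\le\Lambda\ln2,\qquad
\max_x\Psi_x\le\sqrt\Lambda\,\ln2 .
\end{equation}
\textsl{So a sequence of Kac rings is uniformly thermodynamic-like if and only if
$\Lambda\to0$.}
\item \textsl{Let the flippers be independent with density $p\in(0,1)$, and let
$\varepsilon>0$. There are constants $c_1,c_2>0$ such that, for all large $N$ and with
probability at least $1-\varepsilon$,}
\begin{equation}
c_1\frac{\ln N}N\le\max_x\triangle_x\le c_2\frac{\ln N}N,\qquad
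\frac{c_1}{\sqrt N}\le\max_x\Psi_x\le\frac{c_2}{\sqrt N}.
\end{equation}
\item \textsl{If $N$ is a power of two, there is an explicit arrangement with
$\max_x\triangle_x\le(2\ln2)/N$.}
\end{enumerate}
\end{quote}
{\em Proof of (a).} Consider a state with magnetization $y$ per spin, and put $k=N|y|/2$ and
$\sigma=\smax-\sB$. Then
\[
N\sigma=\sum_{l=1}^k\ln\frac{N/2+l}{N/2-l+1}
=\sum_{l=1}^k2\,{\rm artanh}\,\frac{2l-1}{N+1}.
\]
The function $z^{-1}{\rm artanh}\,z$ increases from one and $\sum_{l\le k}(2l-1)=k^2$. So
$N\sigma/k^2$ increases with $k\ge1$. It is at least $2/(N+1)$, and at $k=N/2$ it is at most
$(4\ln2)/N$. Hence
\begin{equation}
y^2/3\le\sigma\le y^2\ln2.\label{quad}
\end{equation}
Put $a_j=\epsilon_jx_j$. As $x$ varies, $(a_1,\ldots,a_N)$ runs through all sequences of
signs. By induction $(\phi^tx)_j=\epsilon_ja_{j-t}$, so the magnetization at time $t$
satisfies
\begin{equation}
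y_t=\sum_{\theta\in\Theta}\hat\epsilon(\theta)\overline{\hat a(\theta)}e^{\ii t\theta},
\qquad\av{y^2}=\sum_{\theta\in\Theta}|\hat\epsilon(\theta)|^2|\hat a(\theta)|^2\le\Lambda.
\label{fourier}
\end{equation}
By (\ref{quad}), $\triangle_x\le\av{y^2}\ln2$ and $\Psi_x^2\le\av{y^4}(\ln2)^2$. Since
$|y|\le1$, both upper bounds follow.

Now let $\theta$ attain $\Lambda$. If $\theta$ is $0$ or $\pi$, the choice
$a_j=e^{\ii j\theta}$ gives $\av{y^2}=\Lambda$. Otherwise let $a_j$ be the sign of
$\cos(j\theta+\alpha)$ for $1\le j\le N$. Then
$|\hat a(\theta)|\ge N^{-1}\sum_j|\cos(j\theta+\alpha)|$. The mean of the right side over
$\alpha$ is $2/\pi$, so some $\alpha$ gives at least this value. The angle $2\pi-\theta$
contributes equally to (\ref{fourier}), and so $\av{y^2}\ge8\Lambda/\pi^2$. In both cases
(\ref{quad}) gives $\triangle_x\ge\Lambda/4$.\done

\medskip\noindent{\em Proof of (b).} We show that $\Lambda$ has order $(\ln N)/N$. For
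independent signs $\epsilon_j$, estimates of this kind go back to \citet{sz}. Put $r=1-2p$ and
\[
d_j=\epsilon_j-r\epsilon_{j-1}=\epsilon_{j-1}(\xi_j-r),\qquad
A(\theta)=\sum_{j=1}^Nd_je^{-\ii j\theta}.
\]
Given $\xi_1,\ldots,\xi_{j-1}$, the variable $d_j$ has mean zero and variance $1-r^2$. Also
$1-|r|\le|d_j|\le2$. For $\theta\in\Theta$ we have $\epsilon_Ne^{-\ii N\theta}=\epsilon_0$,
and therefore $A(\theta)=N(1-re^{-\ii\theta})\hat\epsilon(\theta)$. Thus
\begin{equation}
\frac{|A(\theta)|}{2N}\le|\hat\epsilon(\theta)|\le\frac{|A(\theta)|}{(1-|r|)N},
\qquad\theta\in\Theta.\label{compare}
\end{equation}

A sum of $N$ real martingale differences bounded by $2$ exceeds $s$ in modulus with
probability at most $2e^{-s^2/(8N)}$ \citep{azuma}. Applied to the real and imaginary parts,
for a fixed $\theta$, this gives
\begin{equation}
\prb(|A(\theta)|\ge s)\le4e^{-s^2/(16N)}.\label{tail}
\end{equation}
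Whatever the value of $\chi$, the set $\Theta$ lies among the $2N$ multiples of $\pi/N$.
Taking $s^2=32N\ln N$ shows that $\Lambda=O((\ln N)/N)$ with probability at least $1-8/N$.

For the lower bound, fix either of the two possible sets $\Theta$, without conditioning on
$\chi$. Let $\Theta'$ be its part in $(0,\pi)$, which has at least $N/2-1$ elements. For
$\theta,\theta'\in\Theta'$ the sum $\sum_{j=1}^N\cos j\theta\cos j\theta'$ is $N/2$ if
$\theta=\theta'$ and zero otherwise. Put
\[
Y_\theta=\prod_{j=1}^N(1+\lambda d_j\cos j\theta),\qquad
\lambda=\Big[\frac{\ln N}{(1-r^2)N}\Big]^{1/2}.
\]
Successive conditioning gives $\Ex Y_\theta=1$ and
\[
\Ex Y_\theta Y_{\theta'}=\prod_{j=1}^N\Big(1+\frac{\ln N}N\cos j\theta\cos j\theta'\Big).
\]
By $1+z\le e^z$, this is at most $\sqrt N$ if $\theta=\theta'$ and at most one otherwise.
The average of $Y_\theta$ over $\Theta'$ thus has mean one and variance $O(N^{-1/2})$. So,
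with probability tending to one, some $Y_\theta\ge1/2$. Since $\ln(1+z)\le z-z^2/3$ for
$|z|\le1/2$, for this $\theta$ and large $N$
\[
-\ln2\le\lambda\,{\rm Re}\,A(\theta)-\lambda^2(1-|r|)^2N/6 .
\]
Hence $|A(\theta)|$ is at least a positive constant times $\sqrt{N\ln N}$. With probability
tending to one this happens in both possible sets $\Theta$. Then (\ref{compare}) and part (a)
give the bounds on $\max_x\triangle_x$.

For $\Psi_x$ we use the Hausdorff--Young inequality on a cycle of length $N$, which bounds
the fourth-power mean of a function by the $\ell^{4/3}$ norm of its Fourier coefficients.
With (\ref{fourier}) and H\"older's inequality it gives, for all $x$,
\[
\av{y^4}\le\Big(\sum_\Theta|\hat\epsilon\,\hat a|^{4/3}\Big)^3\le\sum_\Theta|\hat\epsilon|^4 .
\]
By (\ref{tail}), $\Ex|A(\theta)|^4=O(N^2)$. Summing over the $2N$ multiples of $\pi/N$ and
using (\ref{compare}), the right side has expectation $O(1/N)$. Markov's inequality gives the
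upper bound on $\max_x\Psi_x$. For the lower bound start with all spins up. Then
$\sigma\ge1/3$ at least once in every $N$ steps, so
$\Psi_x\ge(1/3-\triangle_x)/\sqrt N$.\done

\medskip\noindent{\em Proof of (c).} The Rudin--Shapiro polynomials \citep{rudin} are defined
by $F_0=H_0=1$ and
\[
F_{k+1}=F_k+z^{2^k}H_k,\qquad H_{k+1}=F_k-z^{2^k}H_k .
\]
On $|z|=1$ the parallelogram law gives $|F_k|^2+|H_k|^2=2^{k+1}$. For $N=2^k$ let
$\epsilon_1,\ldots,\epsilon_N$ be the coefficients of $F_k$, which are $\pm1$, and put a
flipper wherever $\epsilon_j\ne\epsilon_{j-1}$. Then $\Lambda\le2/N$.\done

\medskip
An ergodic dynamics with these macrostates has $\av{y^2}=1/N$, and so $\triangle_x$ of order
$1/N$. The worst cycle of a random Kac ring exceeds this by only a logarithmic factor. The
ring in (c) attains the ergodic order on every cycle, with no randomness in either the
dynamics or the initial state.

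The theorem also accounts for the contrast which \citet{lavis08} found between random
flippers and flippers at every tenth site. In the second case, with $N$ a multiple of $20$,
$\epsilon_j$ is a square wave and $\Lambda=[10\sin(\pi/20)]^{-2}\simeq0.41$. So
$\max_x\triangle_x$ lies between $0.10$ and $0.29$, however large the ring. The value he
reports for one cycle is about $0.20$.

\section{Recovering the Gibbs Values}\label{gibbs}
Lavis assigns to each member $\Gamma_\alpha$ of the ergodic decomposition a thermodynamic
entropy $s_\alpha$, the time average of $\sB$ in $\Gamma_\alpha$. To relate these numbers to
$\sG$ he introduces probabilities for the $\Gamma_\alpha$ and requires the atypical members
to have small total probability. For one-way rings that step is unnecessary. By (\ref{main2}),
\begin{equation}
\sG-\frac CK\le s_\alpha\le\sG\qquad\mbox{for every }\alpha.\label{recon}
\end{equation}
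This holds for every permutation-invariant choice of macrostates, and it is preserved by any
weighting of the cycles. The Gibbs entropy of the whole phase space gives the right answer
even when, as in the Kac ring, no cycle contains more than $2N$ of its $2^N$ points.

The result can also be stated for those who prefer an equilibrium region, such as
$\{x:D(x)<\delta\}$. Since $2^K>L/(4R)$, Theorem A(b) shows that every trajectory of a
conservative ring spends at most a proportion $4R\cdot16^{C/\delta}/L$ of its time outside
this region. The order $1/L$ cannot be improved for this class, because the fully magnetized
Kac ring is fully magnetized again after $L$ steps.

When all entries of $P$ equal $1/q$, the agreement with the Gibbs distribution extends to
local correlations, for any $U$ satisfying OW(i). Take $W=1$ and a fixed word
$b=b_0\cdots b_{k-1}$ in the colours. Let $f_b(x)$ be the proportion of sites $j$ with
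$x_{j-l}=b_l$ for $0\le l<k$, and let $b'=b_1\cdots b_{k-1}$. The empty word has frequency
one. The value of $f_b-f_{b'}/q$ at $\phi^nx$ is the average over $j$ of
\[
\Big({\bf 1}[(\phi^nx)_j=b_0]-\frac1q\Big)\prod_{l=1}^{k-1}{\bf 1}[(\phi^nx)_{j-l}=b_l].
\]
These terms have mean zero over $\pi_j$ and range in an interval of length one. They satisfy
(F1)--(F3) with $R+k-1$ in place of $R$, and with $K$ changed accordingly. Averaging
(\ref{budget}) over a cycle gives $\av{(f_b-f_{b'}/q)^2}=O(1/\ln N)$. By the triangle
inequality and induction on $k$, with probability tending to one,
\begin{equation}
\max_x\av{(f_b-q^{-k})^2}=O(1/\ln N).
\end{equation}
So on every trajectory each fixed pattern has nearly its microcanonical frequency at nearly
all times.

\section{Conclusions}
\citet{lavis08} recalls three standard objections to ergodic arguments: they concern
infinite times, they discard a set of initial states, and few systems are known to satisfy
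their hypothesis. For one-way rings each can be met. Theorem A(c) controls averages over a
finite time, whose length is set by the accuracy required and not by the size of the system.
No initial state is discarded. The hypotheses can be checked from a single step of the
dynamics. Probability enters only in the choice of the scatterers, and Theorem B(c) shows
that for the Kac ring it can be removed there too.

Reversibility and recurrence are respected. A state can be prepared whose entropy collapses
at any chosen instant. What (\ref{main}) excludes is a state which produces such collapses on
many different time scales.

The results have limits. The systems are discrete and have a drift, and we prove nothing
about Hamiltonian flows. Definition OW gives a sufficient condition, and we have a necessary
and sufficient one only for the Kac ring. The bounds (\ref{main2}) decrease as $1/\ln L$ with
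a large constant, so their content is asymptotic. The Kac ring converges much faster, and we
do not know whether some interacting one-way ring requires a logarithmic rate.

\end{document}
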